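\documentclass[11pt,leqno]{amsart}

\usepackage[top=2.5cm,bottom=2cm,left=2.5cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}\hypersetup{colorlinks=true,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{{\rm div}\,}

\begin{document}

\title[A short proof of the viscous local limit]{A short proof of the local limit for viscous conservation laws with nonlocal fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{
\rightskip .85cm
\leftskip .85cm
\parindent 0pt
\begin{footnotesize}

{\sc Abstract.}
Consider a viscous continuity equation whose velocity is a Lipschitz function of a spatial average of the solution. Colombo, Crippa and Spinolo proved that, as the averaging radius $\ee$ vanishes, the solutions converge to the solution of the local viscous conservation law, in $L^p(\R^d)$ for $2\le p<\infty$ and $p>d$. We give a one-page proof, which deals directly with bounded summable data and consists of two applications of a linear Gr\"onwall inequality. It yields convergence for every $p\in[1,\infty]$, with rate $\ee$.

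\medskip\noindent
{\sc Keywords:} nonlocal conservation law, viscous conservation law, local limit, convergence rate.

\medskip\noindent
{\sc MSC (2020):} 35L65, 35K58.

\end{footnotesize}
}

\vspace{.3cm}

\section{Introduction and main results}
This note deals with the family of nonlocal viscous Cauchy problems
\begin{equation}
\label{e:nonlocal}
\left\{
\begin{array}{l}
\partial_t u_{\ee\nu}+\div\big[u_{\ee\nu}\,b(u_{\ee\nu}\ast\eta_\ee)\big]=\nu\Delta u_{\ee\nu}\\
u_{\ee\nu}(0,x)=\bar u(x).
\end{array}
\right.
\end{equation}
The unknown $u_{\ee\nu}:\R^+\times\R^d\to\R$ is scalar, the parameters $\ee$ and $\nu$ are positive, and $b:\R\to\R^d$ is Lipschitz continuous. The convolution acts on the space variable and its kernel is $\eta_\ee(x):=\ee^{-d}\eta(x/\ee)$, where
\begin{equation}
\label{e:eta}
\eta\in L^1(\R^d),\qquad \eta\ge0,\qquad \eta(x)=0\ \text{ if $|x|\ge1$},\qquad \int_{\R^d}\eta(x)\,dx=1.
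\end{equation}
Fluxes of this type arise in traffic and crowd models, in which each individual reacts to the mean density within distance $\ee$. Letting $\ee\to0^+$ \emph{formally} leads to the viscous conservation law
\begin{equation}
\label{e:local}
\left\{
\begin{array}{l}
\partial_t u_\nu+\div\big[u_\nu\,b(u_\nu)\big]=\nu\Delta u_\nu\\
u_\nu(0,x)=\bar u(x).
\end{array}
\right.
\end{equation}
By a \emph{solution} of~\eqref{e:nonlocal} or~\eqref{e:local} we mean a distributional solution whose $L^1(\R^d)$ and $L^\infty(\R^d)$ norms are bounded on bounded time intervals. These bounds are not assumed to be uniform in $\ee$.

Amorim, R.~Colombo and Teixeira~\cite{ACT} asked whether the limit $\ee\to0^+$ can be justified when $\nu=0$. M.~Colombo, Crippa and Spinolo~\cite{CCS} showed by counterexamples that in general it cannot. Their main theorem~\cite[Theorem~1.1]{CCS} says that viscosity restores convergence: if $\nu>0$, $\eta$ is smooth and $\bar u\in L^1(\R^d)\cap L^\infty(\R^d)$, then
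\begin{equation}
\label{e:convergence}
u_{\ee\nu}\to u_\nu\quad\text{strongly in $L^\infty_\loc([0,+\infty[;L^p(\R^d))$ as $\ee\to0^+$,}
\end{equation}
provided $2\le p<\infty$ and $p>d$. Our goal is a short proof of this theorem. The argument gives the following stronger statement.

\begin{theorem}
\label{t:main}
Let $b$ be Lipschitz continuous, let $\eta$ satisfy~\eqref{e:eta} and let $\bar u\in L^1(\R^d)\cap L^\infty(\R^d)$, with $\|\bar u\|_{L^\infty}\le M$. Fix $\nu>0$ and $T>0$, and let $u_{\ee\nu}$ and $u_\nu$ be solutions of~\eqref{e:nonlocal} and~\eqref{e:local}. There is a constant $C=C(d,b,M)>0$ such that, if
\begin{equation}
\label{e:theta}
\theta:=C\,\frac{\ee}{\nu}\,e^{CT/\nu}\le1,
\end{equation}
then
\begin{equation}
\label{e:rate}
\|u_{\ee\nu}(t,\cdot)-u_\nu(t,\cdot)\|_{L^p}\le\theta\,\|\bar u\|_{L^p},
\quad\text{for every $t\in[0,T]$ and every $p\in[1,\infty]$.}
\end{equation}
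In particular, \eqref{e:convergence} holds for every $p\in[1,\infty]$.
\end{theorem}

Let us place this result among the earlier ones. First, convergence for $d=1$, $b(u)=u$, $p=2$ and Lipschitz data goes back to Calderoni and Pulvirenti~\cite{CP}, who use the Fourier transform. Second, related limits occur in the theory of moderately interacting particles: see~\cite{JM} for smooth data and~\cite{ORT} for an approach through the heat semigroup. Third, Geiss and Gess~\cite{GG} have recently treated stochastic fluxes by a compactness method, working on the torus with symmetric kernels and regular nonnegative data.

The closest work is~\cite{CCS} itself, which contains the only proof of~\eqref{e:convergence} in full generality that we know of. That proof has two stages. In~\cite[\S~3]{CCS} the datum belongs to $W^{1,p}$, and energy estimates for~\eqref{e:local} are combined with a short-time error bound, which is then iterated. In~\cite[\S~4]{CCS} a general datum is mollified, three more short-time lemmas (on perturbation, stability and growth) are proved for~\eqref{e:nonlocal}, and a second iteration concludes. From the first stage we borrow the idea of estimating $u_{\ee\nu}-u_\nu$ by the Duhamel formula and a continuity argument. The simplification comes from two observations.
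\begin{itemize}
\item \emph{The datum need not be regularized.} For rough data the error $u_\nu\ast\eta_\ee-u_\nu$ at time $s$ has size $\ee s^{-1/2}$ rather than $\ee$. However, it only enters the Duhamel formula integrated against $(t-s)^{-1/2}$, and
$$
\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=\pi\quad\text{for every $t>0$.}
$$
Rough data therefore give the same rate as smooth data. This removes the whole second stage, as well as the energy estimates.
\item \emph{The continuity argument is best run in $L^\infty$.} As long as $|u_{\ee\nu}-u_\nu|\le1$, the error satisfies a linear integral inequality, which is the same for every $p$ and can be solved on the whole time interval at once. No iteration is left. The conditions $p\ge2$ and $p>d$, which in~\cite{CCS} come from measuring the flux in $L^{p/2}$, also disappear.
\end{itemize}
The tools are classical. Smoothing estimates of order $t^{-1/2}$ and Gr\"onwall inequalities with singular kernels belong to the basic theory of semilinear parabolic equations, see Henry~\cite{Henry}. We prove the versions that we need.

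We conclude with a by-product, which plays no role in the proof of Theorem~\ref{t:main}. Since~\eqref{e:rate} requires no regularity of the datum, it can be restarted at any time, and this gives a bound that is polynomial in $1/\nu$.

\begin{corollary}
\label{c:diagonal}
In the setting of Theorem~\ref{t:main}, there is a constant $K=K(d,b,M)>0$ such that, if~\eqref{e:theta} is replaced by $K\ee(T+\nu)\le\nu^2$, then for every $t\in[0,T]$
$$
\|u_{\ee\nu}(t,\cdot)\|_{L^\infty}\le2M,\qquad
\|u_{\ee\nu}(t,\cdot)-u_\nu(t,\cdot)\|_{L^1}\le K\,\frac{\ee(T+\nu)}{\nu^2}\,\|\bar u\|_{L^1}.
$$
\end{corollary}

\begin{remark}
It follows that, if $\nu\to0^+$ and $\ee/\nu^2\to0$, then $u_{\ee\nu}$ has the same limit as $u_\nu$, namely the Kru\v{z}kov entropy solution~\cite{Kruzkov} of the inviscid conservation law. The explicit condition given in~\cite{CCS} for this ``diagonal'' limit is $\ee\le e^{-C\nu^{-\beta}}$ with $\beta=(p+d)/(p-d)$, for data in $W^{1,p}$. For one-dimensional traffic models with exponential kernels, the diagonal limit is obtained in~\cite{CDKP} by compensated compactness.
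\end{remark}

\subsection*{Paper outline}
In~\S~\ref{s:preliminary} we recall the Duhamel formula and prove a Gr\"onwall lemma. Theorem~\ref{t:main} is proved in~\S~\ref{s:proof} and Corollary~\ref{c:diagonal} in~\S~\ref{s:diagonal}.

\subsection*{Notation}
We abbreviate $w(t,\cdot)$ to $w(t)$ and we use the following symbols.
\begin{itemize}
\item $\|\cdot\|_{L^p}$: the norm of $L^p(\R^d)$.
\item $L>0$: a Lipschitz constant of $b$.
\item $\ast$: convolution in space. Between two vector fields it includes the scalar product.
\item $\star$: convolution in time, that is $(k\star y)(t):=\int_0^tk(t-s)\,y(s)\,ds$.
\end{itemize}

\section{Preliminary results}
\label{s:preliminary}

\subsection{The heat kernel and the Duhamel formula}
\label{ss:heat}
Let $G_\nu(t,x):=(4\pi\nu t)^{-d/2}e^{-|x|^2/(4\nu t)}$. By scaling,
$$
k(t):=\|\nabla G_\nu(t)\|_{L^1}=\frac{c_d}{\sqrt{\nu t}},
$$
where $c_d$ only depends on $d$. Setting $\kappa:=\pi c_d^2/\nu$, we have, for all $t>0$ and $\lambda>0$,
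\begin{equation}
\label{e:kk}
(k\star k)(t)=\kappa,\qquad \int_0^\infty e^{-\lambda s}k(s)\,ds=\sqrt{\kappa/\lambda}.
\end{equation}
Let $F$ be a bounded vector field on $[0,T]\times\R^d$. A bounded distributional solution of $\partial_tw+\div F=\nu\Delta w$ with datum $\bar u$ is given by the Duhamel formula
\begin{equation}
\label{e:duhamel}
w(t)=G_\nu(t)\ast\bar u-\D F(t),\qquad\text{where}\quad
\D F(t):=\int_0^t\nabla G_\nu(t-s)\ast F(s)\,ds.
\end{equation}
Indeed, the two sides differ by a bounded solution of the heat equation with zero datum. We use~\eqref{e:duhamel} to define $w(t)$ for every $t$. By the Minkowski and Young inequalities,
\begin{equation}
\label{e:young}
\|\D F(t)\|_{L^p}\le\int_0^tk(t-s)\,\|F(s)\|_{L^p}\,ds,\quad\text{for every $p\in[1,\infty]$.}
\end{equation}
Moreover, $\D F$ is \emph{uniformly continuous} on $[0,T]\times\R^d$: once $\nabla G_\nu$ and $F$ are set to zero for $t\notin\,]0,T[$, it is the space-time convolution of a function in $L^1(\R^{1+d})$ with a function in $L^\infty(\R^{1+d})$.

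\subsection{A Gr\"onwall lemma}
The next lemma is a simple version of~\cite[Lemma~7.1.1]{Henry}. We prove it with Bielecki's exponential weight~\cite{Bielecki}.

\begin{lemma}
\label{l:gronwall}
Fix $a\ge0$ and $A>0$, and set $\lambda:=4A^2\kappa$. If $y:[0,\tau]\to[0,+\infty[$ is bounded and measurable and satisfies $y\le a+A\,k\star y$, then $y(t)\le2a\,e^{\lambda t}$ for every $t\in[0,\tau]$.
\end{lemma}

\begin{proof}
The number $N:=\sup_{t\in[0,\tau]}e^{-\lambda t}y(t)$ is finite, and by~\eqref{e:kk}
$$
e^{-\lambda t}y(t)\le a+AN\int_0^te^{-\lambda(t-s)}k(t-s)\,ds\le a+\frac N2.
$$
Hence $N\le2a$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}
We fix $p\in[1,\infty]$ and we set
$$
z:=u_{\ee\nu}-u_\nu,\qquad A:=|b(0)|+L(2M+1),\qquad\lambda:=4A^2\kappa.
$$
The classical maximum principle for~\eqref{e:local} gives $|u_\nu|\le M$, see~\cite[Chapter~VI]{Dafermos}. We first measure the effect of the convolution on $u_\nu$, and then we estimate $z$.

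\smallskip\noindent
{\sc Step 1:} we estimate the bounded function
$$
\omega(t):=\int_{\R^d}\eta_\ee(h)\,\|u_\nu(t,\cdot-h)-u_\nu(t)\|_{L^p}\,dh,
$$
which by the Minkowski inequality dominates $\|u_\nu(t)\ast\eta_\ee-u_\nu(t)\|_{L^p}$. We subtract the Duhamel formula for $u_\nu$ from its translate by $h$. Since $\|G_\nu(t,\cdot-h)-G_\nu(t)\|_{L^1}\le|h|\,k(t)$ and $v\mapsto v\,b(v)$ is $A$-Lipschitz on $[-M,M]$, the Young inequality and~\eqref{e:young} give, for $t>0$,
$$
\|u_\nu(t,\cdot-h)-u_\nu(t)\|_{L^p}\le|h|\,k(t)\,\|\bar u\|_{L^p}
+A\int_0^tk(t-s)\,\|u_\nu(s,\cdot-h)-u_\nu(s)\|_{L^p}\,ds.
$$
Integration against $\eta_\ee(h)\,dh$ yields $\omega\le\ee\|\bar u\|_{L^p}\,k+A\,k\star\omega$. We convolve this inequality with $k$ and use $k\star k=\kappa$ to obtain
$$
k\star\omega\le\kappa\,\ee\,\|\bar u\|_{L^p}+A\,k\star(k\star\omega).
$$
By Lemma~\ref{l:gronwall} with $y=k\star\omega$,
\begin{equation}
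\label{e:omega}
k\star\omega\le2\kappa\,\ee\,e^{\lambda T}\|\bar u\|_{L^p}\quad\text{on $[0,T]$.}
\end{equation}

\smallskip\noindent
{\sc Step 2:} we estimate $z$ as long as $|z|\le1$. By~\eqref{e:duhamel} we have $z=-\D F$, where
$$
F:=u_{\ee\nu}\,b(u_{\ee\nu}\ast\eta_\ee)-u_\nu\,b(u_\nu)
=z\,b(u_\nu)+u_{\ee\nu}\big[b(u_{\ee\nu}\ast\eta_\ee)-b(u_\nu)\big].
$$
The field $F$ is bounded, so $z$ is uniformly continuous by~\S~\ref{ss:heat}. Thus $t\mapsto\|z(t)\|_{L^\infty}$ is continuous, and it vanishes at $t=0$. Let $\tau$ be the largest time in $[0,T]$ such that $\|z(t)\|_{L^\infty}\le1$ on $[0,\tau]$. On this interval $|u_{\ee\nu}|\le M+1$. Writing $u_{\ee\nu}\ast\eta_\ee-u_\nu=z\ast\eta_\ee+(u_\nu\ast\eta_\ee-u_\nu)$ and $y(t):=\|z(t)\|_{L^p}$, we find that for $t\le\tau$
$$
\|F(t)\|_{L^p}\le\big(|b(0)|+LM\big)\,y(t)+L(M+1)\big(y(t)+\omega(t)\big)\le A\big(y(t)+\omega(t)\big).
$$
By~\eqref{e:young}, the bounded function $y$ then satisfies $y\le A\,k\star\omega+A\,k\star y$ on $[0,\tau]$. From~\eqref{e:omega} and Lemma~\ref{l:gronwall} we get
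\begin{equation}
\label{e:z}
\|z(t)\|_{L^p}\le4A\kappa\,\ee\,e^{2\lambda T}\|\bar u\|_{L^p}\le\frac{\theta}{M+1}\,\|\bar u\|_{L^p},
\quad\text{for every $t\in[0,\tau]$,}
\end{equation}
where $\theta$ is as in~\eqref{e:theta} with $C:=\pi c_d^2\max\{4A(M+1),\,8A^2\}$.

\smallskip\noindent
{\sc Step 3:} we show that $\tau=T$. The time $\tau$ does not depend on $p$, so we may take $p=\infty$ in~\eqref{e:z}. Since $\theta\le1$, this gives $\|z(\tau)\|_{L^\infty}\le M/(M+1)<1$. By continuity and by the maximality of $\tau$, we must have $\tau=T$. Hence~\eqref{e:z} implies~\eqref{e:rate}. Finally, for fixed $\nu$ and $T$ we have $\theta\to0$ as $\ee\to0^+$, which proves~\eqref{e:convergence}. \qed

\begin{remark}
The maximum principle only serves to make $C$ depend on the datum rather than on the solution. To obtain~\eqref{e:convergence} one can dispense with it and take for $M$ any common bound for $|\bar u|$ and for $|u_\nu|$ on $[0,T]\times\R^d$.

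The proof does not rely on the well-posedness result~\cite[Theorem~2.1]{CCS} either, and in fact it gives existence and uniqueness on $[0,T]$ under~\eqref{e:theta}. Indeed, the map $v\mapsto v\,b(v\ast\eta_\ee)$ is Lipschitz continuous on bounded subsets of $L^1\cap L^\infty$. By~\eqref{e:duhamel}, \eqref{e:young} and the contraction principle, \eqref{e:nonlocal} has a unique local solution, which can be continued as long as its $L^1$ and $L^\infty$ norms stay bounded. Estimate~\eqref{e:rate}, applied on compact subintervals of the existence interval, bounds these norms up to time $T$.
\end{remark}

\section{Proof of Corollary~\ref{c:diagonal}}
\label{s:diagonal}
We add up local errors, as is customary in the analysis of numerical schemes. Let $S_t$ be the solution semigroup of~\eqref{e:local}. We use its classical properties (see~\cite[Chapter~VI]{Dafermos}): for $v,w\in L^1\cap L^\infty$,
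\begin{equation}
\label{e:semigroup}
\|S_tv\|_{L^p}\le\|v\|_{L^p}\ \text{ for $p=1,\infty$},\qquad\|S_tv-S_tw\|_{L^1}\le\|v-w\|_{L^1}.
\end{equation}
Let $C=C(d,b,2M)$ be given by Theorem~\ref{t:main} and set
$$
K:=2Ce^C,\qquad\theta:=Ce^C\ee/\nu,\qquad n:=\lceil T/\nu\rceil,\qquad v_j:=u_{\ee\nu}(j\nu).
$$
Then $2n\theta\le K\ee(T+\nu)/\nu^2\le1$, and hence $(1+\theta)^n\le e^{1/2}<2$.

Assume that $0\le j<n$ and that $\|v_j\|_{L^p}\le(1+\theta)^j\|\bar u\|_{L^p}$ for $p=1,\infty$, which is true if $j=0$. Theorem~\ref{t:main} with datum $v_j$ and final time $\nu$ gives
\begin{equation}
\label{e:onestep}
\|u_{\ee\nu}(j\nu+s)-S_sv_j\|_{L^p}\le\theta\,\|v_j\|_{L^p},\quad\text{for every $s\in[0,\nu]$.}
\end{equation}
By~\eqref{e:semigroup} it follows that $\|u_{\ee\nu}(j\nu+s)\|_{L^p}\le(1+\theta)^{j+1}\|\bar u\|_{L^p}$ for $p=1,\infty$. By induction these estimates hold for every $j<n$, which proves the $L^\infty$ bound. Next, \eqref{e:onestep} and the contraction property in~\eqref{e:semigroup} give
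$$
\|u_{\ee\nu}(j\nu+s)-u_\nu(j\nu+s)\|_{L^1}\le2\theta\,\|\bar u\|_{L^1}+\|u_{\ee\nu}(j\nu)-u_\nu(j\nu)\|_{L^1}.
$$
The $L^1$ error on $[0,T]$ is therefore at most $2n\theta\,\|\bar u\|_{L^1}$, which proves the second bound. \qed

\begin{thebibliography}{99}

\bibitem{ACT}
P.~Amorim, R.~M. Colombo and A.~Teixeira.
On the numerical integration of scalar nonlocal conservation laws.
\emph{ESAIM Math. Model. Numer. Anal.}, 49(1):19--37, 2015.

\bibitem{Bielecki}
A.~Bielecki.
Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires.
\emph{Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{CP}
P.~Calderoni and M.~Pulvirenti.
Propagation of chaos for Burgers' equation.
\emph{Ann. Inst. H. Poincar\'e Sect. A (N.S.)}, 39(1):85--97, 1983.

\bibitem{CDKP}
G.~M. Coclite, N.~De~Nitti, A.~Keimer and L.~Pflug.
Singular limits with vanishing viscosity for nonlocal conservation laws.
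\emph{Nonlinear Anal.}, 211:112370, 2021.

\bibitem{CCS}
M.~Colombo, G.~Crippa and L.~V. Spinolo.
On the singular local limit for conservation laws with nonlocal fluxes.
\emph{Arch. Ration. Mech. Anal.}, 233(3):1131--1167, 2019. arXiv:1710.04547.

\bibitem{Dafermos}
C.~M. Dafermos.
\emph{Hyperbolic conservation laws in continuum physics}.
Grundlehren der mathematischen Wissenschaften 325. Springer, fourth edition, 2016.

\bibitem{GG}
S.~Geiss and B.~Gess.
Non-local to local limit for stochastic conservation laws.
Preprint, arXiv:2610.36099, 2026.

\bibitem{Henry}
D.~Henry.
\emph{Geometric theory of semilinear parabolic equations}.
Lecture Notes in Mathematics 840. Springer, 1981.

\bibitem{JM}
B.~Jourdain and S.~M\'el\'eard.
Propagation of chaos and fluctuations for a moderate model with smooth initial data.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 34(6):727--766, 1998.

\bibitem{Kruzkov}
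S.~N. Kru\v{z}kov.
First order quasilinear equations with several independent variables.
\emph{Mat. Sb. (N.S.)}, 81(123):228--255, 1970.

\bibitem{ORT}
C.~Olivera, A.~Richard and M.~Toma\v{s}evi\'c.
Quantitative approximation of the Burgers and Keller--Segel equations by moderately interacting particles.
arXiv:2004.03177.

\end{thebibliography}

\end{document}
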